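\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\hphi}{\hat\phi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\QU}{Q^{\eps}_{UU}}
\newcommand{\cM}{\mathcal M}
\newcommand{\lr}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Semi-classical limit by finite differences]
{On the semi-classical limit of the homogeneous quantum Boltzmann equation: a proof by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
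We give a short, self-contained proof of the theorem of He, Lu, Pulvirenti and Zhou on the semi-classical limit of the spatially homogeneous quantum Boltzmann equation. For bosons and for fermions we show that:
(i) the solution $f^\eps$ stays bounded in weighted Sobolev spaces for a time independent of the Planck constant $\eps$;
(ii) during this time $f^\eps=f_L+O(\eps^\vartheta)$, where $f_L$ solves the Fokker-Planck-Landau equation and $\vartheta\in(0,1]$ is determined by the interaction potential.
The main part of the collision operator is exactly a superposition of centered finite difference approximations of the Landau operator, and the other parts lose no derivatives. The proof needs no additional velocity weights and no assumption on the derivative of the Fourier transform of the potential.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

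The equation of Nordheim \cite{N} and Uehling and Uhlenbeck \cite{UU} models a weakly coupled gas of bosons or fermions. A typical collision changes a velocity by an amount comparable to the Planck constant $\eps$. As $\eps\to0$, these small jumps add up to the Fokker-Planck-Landau diffusion.

He, Lu, Pulvirenti and Zhou \cite[Theorem 1.3]{HLPZ} turned this picture into an error estimate in weighted Sobolev spaces. Here we give a simpler proof of their theorem, including the construction of the solutions that it compares.

\subsection{Setting of the problem}
We consider
\begin{equation}\label{BUU}
\pa_tf=\QU(f):=\int_{\R^3}\int_{\theta\le\pi/2}B^\eps\,\Phi(f)\dd\sigma\dd v_*,\qquad f|_{t=0}=f_0,
\end{equation}
where
\begin{gather*}
\Phi(f):=f'f_*'(1\pm\eps^3f)(1\pm\eps^3f_*)-ff_*(1\pm\eps^3f')(1\pm\eps^3f_*'),\\
B^\eps:=\eps^{-4}|v-v_*|\Big(\hphi\big(\eps^{-1}|v-v_*|\sin\tfrac\theta2\big)\pm\hphi\big(\eps^{-1}|v-v_*|\cos\tfrac\theta2\big)\Big)^2.
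\end{gather*}

$\bullet$ \emph{The model.} The upper sign is for Bose-Einstein and the lower sign for Fermi-Dirac particles. The radial interaction potential $\phi$ enters through its real Fourier transform $\hphi$. We write $f,f_*,f',f_*'$ for the values of $f$ at $v$, $v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\]
and $\theta$ for the angle between $\sigma\in\Sp$ and $v-v_*$. The restriction $\theta\le\pi/2$ is the convention of \cite{HLPZ}.

$\bullet$ \emph{The assumption on the potential.} Put $I_b:=\int_0^\infty\hphi^2(r)r^b\dd r$. Throughout we assume
\[
\textbf{(A)}\qquad I_1+I_{3+\vartheta}<\infty\quad\text{for some }\vartheta\in(0,1].
\]
In particular $\mathrm d\mu(r):=\hphi^2(r)r^3\dd r$ is a finite measure on $(0,\infty)$, of mass $I_3$.

$\bullet$ \emph{The limit equation.} This is
\begin{equation}\label{landau}
\pa_tf=Q_L(f,f),\qquad f|_{t=0}=f_0,
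\end{equation}
where, with $\Pi(z):=\mathrm{Id}-z\otimes z/|z|^2$,
\[
Q_L(g,h):=\na\cdot\big((a*g)\na h-(a*\na g)h\big),\qquad a(z):=2\pi I_3|z|^{-1}\Pi(z).
\]
Since $\sum_{i,j}\pa_i\pa_j(|z|^{-1}\Pi_{ij})=-8\pi\delta_0$, we have
\begin{equation}\label{nondiv}
Q_L(g,h)=(a*g):\na^2h+16\pi^2I_3\,gh.
\end{equation}

\subsection{Main results}
We use the following notation.

\noindent$\bullet$ $W_l(v):=(1+|v|^2)^{l/2}$. For $n\in\N=\{0,1,\dots\}$, the space $H^n_l$ has the scalar product
\[
\lr{g,h}_{H^n_l}:=\sum_{|\alpha|\le n}\int W_{2l}\,\pa^\alpha g\,\pa^\alpha h\dd v.
\]
Its norm is equivalent to $\|W_lh\|_{H^n}$. We set $L^2_l:=H^0_l$ and note that $H^2_2\subset L^1\cap L^\infty$.

\noindent$\bullet$ $\tau_ph:=h(\cdot+p)$ and $\pa_\omega:=\omega\cdot\na$.

\noindent$\bullet$ $A\lesssim B$ means $A\le CB$, where $C$ depends only on the indices of the spaces involved and on $\vartheta,I_1,I_{3+\vartheta}$. The dependence on the last three is abbreviated by $\phi$.

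\noindent$\bullet$ $K:=[0,\infty)$ for bosons and $K:=[0,\eps^{-3}]$ for fermions. Given $f_0\ge0$, we call $\eps\in(0,1]$ \emph{admissible} if $f_0$ takes its values in $K$.

\begin{defi}
A (mild) solution of \eqref{BUU} on $[0,T]$ is a $K$-valued function $f\in L^\infty([0,T];L^1\cap L^\infty)$ such that $f(t)=f_0+\int_0^t\QU(f)\dd t'$ almost everywhere, for each $t$. A solution of \eqref{landau} is a function $0\le f\in L^\infty([0,T];H^3_2)$ satisfying the same identity with $Q_L(f,f)$ in place of $\QU(f)$.
\end{defi}

The first theorem provides the solutions.

\begin{thm}[Uniform lifespan]\label{thm-exist}
Assume \textbf{(A)}. Let $n\ge3$, $l\ge2$ and $0\le f_0\in H^n_l$. There is $c=c(n,l,\phi)>0$ such that, with $T^*:=c\,(1+\|f_0\|_{H^n_l})^{-2}$, the following holds on $[0,T^*]$.
\begin{enumerate}
\item For every admissible $\eps$, problem \eqref{BUU} has a unique solution $f^\eps$, and $\|f^\eps(t)\|_{H^n_l}\le2\|f_0\|_{H^n_l}$.
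\item Problem \eqref{landau} has a unique solution $f_L$, and $\|f_L(t)\|_{H^n_l}\le2\|f_0\|_{H^n_l}$.
\end{enumerate}
\end{thm}

The second is the main result.

\begin{thm}[Rate of the semi-classical limit]\label{thm-main}
Assume \textbf{(A)}. Let $N\in\N$, $l\ge2$, $0\le f_0\in H^{N+3}_l$, and let $\eps$ be admissible. Take $T^*,f^\eps,f_L$ from Theorem \ref{thm-exist} with $n=N+3$. Then
\begin{equation}\label{expansion}
f^\eps=f_L+\eps^\vartheta R^\eps,\qquad\sup_{t\le T^*}\|R^\eps(t)\|_{H^N_l}\le C\big(\|f_0\|_{H^{N+3}_l};N,l,\phi\big).
\end{equation}
More generally, $\|R^\eps(t)\|_{H^N_l}\le C(M,T;N,l,\phi)$ on any interval $[0,T]$ on which both solutions exist and are bounded by $M$ in $H^{N+3}_l$.
\end{thm}

\begin{rmk}
Theorem 1.3 of \cite{HLPZ} asserts \eqref{expansion} for $f_0\in H^{N+3}_{l+5}$ under the hypotheses
\[
I_0+I_3+I_3'<\infty,\qquad I_{3+\vartheta}+I'_{3+\vartheta}<\infty,\qquad I'_b:=\int_0^\infty|r\hphi'(r)|^2r^b\dd r.
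\]
These imply \textbf{(A)}, because $I_1\le I_0+I_3$. The time interval there is one on which the solutions are uniformly bounded in $H^{N+3}_{l+5}$. Theorem \ref{thm-exist}, with weight $l+5$, produces such an interval, and Theorem \ref{thm-main} applies on every such interval. So we recover that theorem in full. The separate well-posedness theorems of \cite{HLPZ} also cover rougher data and potentials satisfying only the first hypothesis. Those cases do not occur in the limit theorem, and we do not treat them.
\end{rmk}

\subsection{Short review}
For the classical Boltzmann equation, the passage to the Landau operator by Taylor expansion is carried out in \cite{D}, and error estimates for solutions are proved in \cite{H}. For the quantum operator, Benedetto and Pulvirenti \cite{BP} proved convergence against test functions. Gualdani, Pavlovi\'c, Toyota and Wynter \cite{GPTW} extended this, with a rate, to a scaling which retains the cubic terms. Both papers separate a main term from a cross term, as we do. Weak convergence of isotropic solutions was obtained in \cite{HLP}, and the strong result in \cite{HLPZ}, which contains the only earlier proof known to us.

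Close in spirit is the work of Le Bihan \cite{LB} on the quantum Lenard-Balescu equation, which has dynamical screening but no cross term and no cubic statistical terms. He works with difference quotients in the momentum transfer, reads the cancellation lemma as a discrete integration by parts, and obtains a first order rate in weighted $L^2$.

Our tools are classical. The change of variable is Carleman's \cite{C}, in the symmetric form used in \cite{MP}. Its connection with the Radon transform is exploited in \cite{W,MV}. Writing a Boltzmann operator as a nonlocal diffusion plus a convolution term is standard in the non-cutoff theory, see \cite{A,S}. Our computation of the convolution term is an instance of the cancellation lemma of \cite{ADVW}. From \cite{HLPZ} we keep the overall plan, namely uniform Sobolev bounds followed by an energy estimate for the error. We also keep the use of a sign at top order and of an integration by parts at the next order, an idea credited there to \cite{Ch}. No result of these papers is used without proof.

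\subsection{Difficulties, strategy and new ideas}
The collision frequency is of order $\eps^{-2}$, so uniform estimates require cancellations. In the variables $(v_*,\sigma)$, the kernel is not the product of a function of $|v-v_*|$ and a function of $\theta$. To extract the cancellations, \cite{HLPZ} uses changes of variable at intermediate velocities, separate cancellation and weight commutator estimates for the pieces of the kernel, and a Calder\'on-Zygmund argument when $\vartheta=1$. We replace these by three observations.

\underline{\it Step 1.} Let $P_\omega g(v)$ be the integral of $g$ over the plane through $v$ with normal $\omega$. The two squares in $B^\eps$, taken together, contribute exactly $\int L_{\eps r}(f,f)\dd\mu(r)$ to the quadratic part of $\QU(f)$, where
\[
L_s(g,h)=2\int_{\Sp}P_\omega g\;\frac{\tau_{s\omega}h-2h+\tau_{-s\omega}h}{s^2}\dd\omega+16\pi^2h\,\cM_sg
\]
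and $\cM_s$ is an average over a ball of radius $s$. Moreover $Q_L=I_3L_0$. Thus the convergence of the operator is the convergence of a difference quotient.

\underline{\it Step 2.} The energy estimate for $L_s$ can be proved for each direction $\omega$ separately, by summation by parts. It includes the case $s=0$. So one estimate gives both the uniform bounds and the stability of the limit equation.

\underline{\it Step 3.} The remaining terms are bounded on $H^n_l$ without any cancellation. The cross term is an integral of products of translates against a finite measure, and the cubic term has norm $O(\eps)$.

\subsection{Organization of the paper}
Section 2 decomposes the operator and estimates the bounded terms. Section 3 treats $L_s$ for $0\le s\le1$. In Section 4 we construct $f^\eps$. In Section 5 we construct $f_L$ and prove Theorem \ref{thm-main}.

\section{Analysis of the collision operator}

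Multilinear identities and estimates are proved for smooth compactly supported functions and extended by density. Norms of integrals are estimated by Minkowski's inequality.

\subsection{Some elementary facts}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{sob}
\|gh\|_{L^2}\lesssim\|g\|_{H^i}\|h\|_{H^j}\qquad(i,j\in\N,\ i+j\ge2).
\end{equation}
If $p\cdot q=0$, then $|v+p|^2+|v+q|^2=|v|^2+|v+p+q|^2$. Hence, for $l\ge0$,
\begin{equation}\label{weight}
W_l(v)\le W_l(v+p)\,W_l(v+q)\qquad(p\cdot q=0).
\end{equation}

For $\omega\in\Sp$ define the Radon transform
\[
P_\omega g(v):=\int_{\omega^\perp}g(v+q)\dd q.
\]
It commutes with derivatives, preserves non-negativity, and is even in $\omega$. For $s\in\R$,
\begin{equation}\label{arch}
\begin{split}
\int_{\Sp}P_\omega g(v+s\omega)\dd\omega&=2\pi\int_{|z|>|s|}g(v+z)\frac{\mathrm dz}{|z|},\\
\int_{\Sp}\omega\otimes\omega\,P_\omega g(v)\dd\omega&=\pi\int_{\R^3}\Pi(z)g(v+z)\frac{\mathrm dz}{|z|}.
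\end{split}
\end{equation}
Indeed, $P_\omega g(v+s\omega)=\int g(v+z)\delta(z\cdot\omega-s)\dd z$. Under $\mathrm d\omega$, the variable $z\cdot\omega$ has constant density $2\pi/|z|$ on $[-|z|,|z|]$. The mean of $\omega\otimes\omega$ over the circle $z\cdot\omega=0$ is $\Pi(z)/2$.

The next lemma is the only Sobolev estimate for $P_\omega$ that we need.

\begin{lem}\label{lem-plane}
Let $p=s\omega$ with $s\ge0$ and $\omega\in\Sp$. For $i,j\in\N$ with $i+j\ge1$,
\begin{equation}\label{plane}
\big\|P_\omega|g|\big\|_{L^\infty}\lesssim\|g\|_{H^1_2},\qquad
\big\|(\tau_pP_\omega|g|)\,h\big\|_{L^2}\lesssim\|g\|_{H^i_2}\|h\|_{H^j}.
\end{equation}
For $n\ge1$, $l\ge2$ and $|\beta|+|\gamma|\le n$,
\begin{equation}\label{plane-w}
\big\|(P_\omega|\pa^\beta g|)\,\tau_p\pa^\gamma h\big\|_{L^2_l}+\big\|(\tau_pP_\omega|\pa^\beta g|)\,\pa^\gamma h\big\|_{L^2_l}\lesssim(1+s^2)\|g\|_{H^n_l}\|h\|_{H^n_l}.
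\end{equation}
\end{lem}

\begin{proof}
Let $G(x)$ and $H(x)$ be the $L^2$ norms of $W_2g$ and $h$ on the plane $v\cdot\omega=x$. Then
\[
\|H\|_{L^2(\R)}=\|h\|_{L^2},\qquad \|H\|_{L^\infty(\R)}^2\le\int|\pa_\omega(h^2)|\dd v\le\|h\|_{H^1}^2,
\]
and likewise for $G$. Since $W_{-4}$ has integral at most $\pi$ on each plane, the Cauchy-Schwarz inequality gives $P_\omega|g|(v)\le\sqrt\pi\,G(v\cdot\omega)$. This proves the first bound in \eqref{plane}. The second left-hand side is at most $\sqrt\pi\,\|G(\cdot+s)H\|_{L^2(\R)}$, and we put one factor in $L^2$ and the other in $L^\infty$.

For \eqref{plane-w} we apply \eqref{plane} with $i=n-|\beta|$ and $j=n-|\gamma|$. In the second term the weight goes on $\pa^\gamma h$. In the first we distribute it by
\[
W_l(v)\lesssim(1+s^2)\,W_{l-2}(v+q)\,W_l(v+p)\qquad(q\in\omega^\perp),
\]
which follows from \eqref{weight} for $W_{l-2}$ and from $W_2(v)\le2(1+s^2)W_2(v+p)$.
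\end{proof}

\subsection{A change of variable}
Put $p=v'-v$ and $q=v_*'-v$. Then $p\cdot q=0$, and the four velocities are the vertices of a rectangle:
\[
v,\qquad v'=v+p,\qquad v_*'=v+q,\qquad v_*=v+p+q.
\]
Its sides have lengths $|p|=|v-v_*|\sin\frac\theta2$ and $|q|=|v-v_*|\cos\frac\theta2$. Let
\[
\mathrm d\lambda:=\delta(p\cdot q)\dd p\dd q=s\dd s\dd\omega\dd q\qquad(p=s\omega,\ q\in\omega^\perp).
\]
This measure is symmetric in $p$ and $q$. With $u=p+q$ and $p=u/2+\rho\sigma$, we have $p\cdot q=|u|^2/4-\rho^2$ and $\int_0^\infty\delta(|u|^2/4-\rho^2)\rho^2\dd\rho=|u|/4$. Therefore $|v-v_*|\dd\sigma\dd v_*=4\dd\lambda$. Writing $\hphi_p:=\hphi(|p|/\eps)$, we obtain
\begin{equation}\label{carleman}
\mathbf 1_{\theta\le\pi/2}\,B^\eps\dd\sigma\dd v_*=4\eps^{-4}(\hphi_p\pm\hphi_q)^2\,\mathbf 1_{|p|\le|q|}\dd\lambda=:\mathrm d\Lambda(p,q).
\end{equation}
The measure $\Lambda$ does not depend on $v$.

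If $\Psi(p,q)=\Psi(q,p)$, then $\int_{|p|\le|q|}(\hphi_p^2+\hphi_q^2)\Psi\dd\lambda=\int\hphi_p^2\,\Psi\dd\lambda$. Setting $s=\eps r$ gives
\begin{equation}\label{merge}
\eps^{-4}\int_{|p|\le|q|}(\hphi_p^2+\hphi_q^2)\Psi\dd\lambda=\int_0^\infty\!\!\int_{\Sp}\int_{\omega^\perp}\Psi(\eps r\omega,q)\dd q\dd\omega\,\frac{\mathrm d\mu(r)}{(\eps r)^2}.
\end{equation}
In particular, for symmetric $\Psi\ge0$,
\begin{equation}\label{dom}
\int\Psi\dd\Lambda\le8\int_0^\infty\!\!\int_{\Sp}\int_{\omega^\perp}\Psi(\eps r\omega,q)\dd q\dd\omega\,\frac{\mathrm d\mu(r)}{(\eps r)^2}.
\end{equation}
Note that $\int(\eps r)^{-2}\dd\mu=\eps^{-2}I_1$. Taking $\Psi=|f'f_*'|+|ff_*|$ and using \eqref{arch}, we see that $\QU(f)$, and each of its pieces below, converges absolutely for $f\in L^1\cap L^\infty$.

\subsection{Reformulation of the operator}
The quartic terms of $\Phi(f)$ cancel. For the quadratic terms we introduce
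\begin{gather*}
F_{p,q}(g,h)(v):=g(v+q)h(v+p)-g(v+p+q)h(v),\\
\mathrm d\nu:=\pm8\eps^{-4}\hphi_p\hphi_q\mathbf 1_{|p|\le|q|}\dd\lambda.
\end{gather*}
We define the main term, for $s>0$, the cross term and the cubic term by
\begin{align}
L_s(g,h)&:=\frac4{s^2}\int_{\Sp}\big((P_\omega g)\,\tau_{s\omega}h-(\tau_{s\omega}P_\omega g)\,h\big)\dd\omega,\label{defL}\\
X(g,h)&:=\int F_{p,q}(g,h)\dd\nu,\notag\\
Y(g,h,k)&:=\pm\eps^3\int\big(g_*'h'(k+k_*)-g_*h(k'+k_*')\big)\dd\Lambda.\notag
\end{align}
Since $F_{p,q}(f,f)$ is symmetric in $p$ and $q$, \eqref{carleman} and \eqref{merge} give
\begin{equation}\label{decomp}
\QU(f)=\int_0^\infty L_{\eps r}(f,f)\dd\mu(r)+X(f,f)+Y(f,f,f).
\end{equation}

For $s\ge0$ put
\begin{equation}\label{averages}
\Delta_{s,\omega}h:=\int_{-1}^1(1-|\kappa|)\,\tau_{\kappa s\omega}\pa_\omega^2h\dd\kappa,\qquad\cM_sg:=\int_{|z|<1}\tau_{sz}g\,\frac{\mathrm dz}{2\pi|z|}.
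\end{equation}
Both are averages with respect to probability measures. By Taylor's formula, $\Delta_{s,\omega}h=s^{-2}(\tau_{s\omega}h-2h+\tau_{-s\omega}h)$ for $s>0$.

\begin{prop}\label{prop-fd}
For $s>0$,
\begin{equation}\label{fd}
L_s(g,h)=2\int_{\Sp}(P_\omega g)\,\Delta_{s,\omega}h\dd\omega+16\pi^2h\,\cM_sg.
\end{equation}
If $L_0$ is defined by the right-hand side at $s=0$, then $Q_L=I_3L_0$.
\end{prop}

\begin{proof}
Write the integrand of \eqref{defL} as $(P_\omega g)(\tau_{s\omega}h-h)+h\,(P_\omega g-\tau_{s\omega}P_\omega g)$. Symmetrizing the first part under $\omega\mapsto-\omega$ gives the first term of \eqref{fd}. By \eqref{arch}, the second part contributes
\[
\frac{8\pi}{s^2}\,h(v)\int_{|z|<s}g(v+z)\frac{\mathrm dz}{|z|}=16\pi^2h\,\cM_sg.
\]
At $s=0$ we have $\Delta_{0,\omega}h=\omega\otimes\omega:\na^2h$ and $\cM_0g=g$. The second formula in \eqref{arch} then identifies $I_3L_0$ with \eqref{nondiv}.
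\end{proof}

\subsection{Upper bounds without loss of derivatives}

\begin{prop}\label{prop-bounded}
Let $n,l\ge2$, $s>0$ and $0<\eps\le1$. Then
\begin{align}
\|L_s(g,h)\|_{H^n_l}&\lesssim(1+s^{-2})\|g\|_{H^n_l}\|h\|_{H^n_l},\label{L-crude}\\
\|Y(g,h,k)\|_{H^n_l}&\lesssim\eps\,\|g\|_{H^n_l}\|h\|_{H^n_l}\|k\|_{H^n_l},\label{Y-bound}\\
\|X(g,h)\|_{H^n_l}&\lesssim\|g\|_{H^n_l}\|h\|_{H^n_l}.\label{X-bound}
\end{align}
With one more derivative the cross term is small:
\begin{equation}\label{X-small}
\|X(g,h)\|_{H^n_l}\lesssim\eps^\vartheta\|g\|_{H^{n+1}_l}\|h\|_{H^{n+1}_l}.
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{L-crude} follows from \eqref{defL}, the Leibniz rule and \eqref{plane-w}.

\underline{\it Step 1: Estimate of $Y$.}
Each of the four monomials in $Y$ is a product $\Theta(v,p,q)$ of $g,h,k$ evaluated at three distinct vertices of the rectangle. So is $\Theta(v,q,p)$. For $|\alpha|\le n$ we apply \eqref{dom} to $\Psi=|\pa_v^\alpha\Theta(v,p,q)|+|\pa_v^\alpha\Theta(v,q,p)|$. It then suffices to estimate $\int_{\omega^\perp}|\pa^\alpha_v\Theta|\dd q$ for any such product, with $p=s\omega$ fixed.

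Among three distinct vertices, two differ by $p$. We merge the corresponding factors into $w=u_1\,\tau_pu_2$, where $(u_1,u_2,u_3)$ is a permutation of $(g,h,k)$. By \eqref{sob}, $\|w\|_{H^n_l}\lesssim\|u_1\|_{H^n_l}\|u_2\|_{H^n}$. Now $\Theta$ is one of
\[
w(v)u_3(v+q),\quad w(v)u_3(v+p+q),\quad u_3(v)w(v+q),\quad u_3(v+p)w(v+q).
\]
In each case \eqref{plane-w}, with shift $p$ or $0$, gives
\[
\Big\|\int_{\omega^\perp}|\pa_v^\alpha\Theta|\dd q\Big\|_{L^2_l}\lesssim(1+s^2)\|w\|_{H^n_l}\|u_3\|_{H^n_l}.
\]
Since $\eps^3\int(1+(\eps r)^{-2})\dd\mu=\eps^3I_3+\eps I_1$, we obtain \eqref{Y-bound}.

\underline{\it Step 2: Estimate of $X$.}
By the Leibniz rule, \eqref{weight} and \eqref{sob}, each of the two products in $F_{p,q}(g,h)$ has $H^n_l$ norm $\lesssim\|g\|_{H^n_l}\|h\|_{H^n_l}$, uniformly for $p\cdot q=0$. We can apply the same bound, with the orthogonal pair $(\kappa p,q)$, in the formula
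\[
F_{p,q}(g,h)(v)=\int_0^1p\cdot\big(g(v+q)\na h(v+\kappa p)-\na g(v+\kappa p+q)h(v)\big)\dd\kappa.
\]
As $\min(1,|p|)\le|p|^\vartheta$, this gives $\|F_{p,q}(g,h)\|_{H^n_l}\lesssim|p|^\vartheta\|g\|_{H^{n+1}_l}\|h\|_{H^{n+1}_l}$. So \eqref{X-bound} and \eqref{X-small} follow once we show
\begin{equation}\label{moments}
\int\mathrm d|\nu|\lesssim1,\qquad\int|p|^\vartheta\dd|\nu|\lesssim\eps^\vartheta.
\end{equation}
In polar coordinates, with $|p|=\eps r$ and $|q|=\eps\rho$,
\[
\int|p|^b\dd|\nu|=64\pi^2\eps^b\iint_{r<\rho}|\hphi(r)\hphi(\rho)|\,r^{1+b}\rho\dd r\dd\rho.
\]
For $b=0$ the double integral is at most
\[
\Big(\int_0^\infty|\hphi(r)|\,r\dd r\Big)^2\le(I_1+I_{3+\vartheta})\int_0^\infty\frac{r\dd r}{1+r^{2+\vartheta}}<\infty.
\]
For $b=\vartheta$, put $\psi(r):=|\hphi(r)|r^{2+\vartheta/2}$. Using $2\psi(r)\psi(\rho)\le\psi^2(r)+\psi^2(\rho)$, we find that the double integral equals
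\[
\iint_{r<\rho}\psi(r)\psi(\rho)\Big(\frac r\rho\Big)^{\vartheta/2}\frac{\mathrm dr}r\frac{\mathrm d\rho}\rho\le\frac2\vartheta\int_0^\infty\psi^2(r)\frac{\mathrm dr}r=\frac2\vartheta I_{3+\vartheta}.\qedhere
\]
\end{proof}

\section{Uniform estimates in weighted Sobolev spaces}

For $s\ge1$ the bound \eqref{L-crude} is already uniform. In this section $0\le s\le1$, $n\in\N$ and $l\ge2$. All translations in \eqref{averages} then have length at most $1$, so they change the weights only by a bounded factor.

\subsection{Upper bound and approximation error}

\begin{prop}\label{prop-upper}
For $(i,j)=(1,0)$ or $(0,1)$,
\begin{align}
\|L_s(g,h)\|_{H^n_l}&\lesssim\|g\|_{H^{n+i}_2}\|h\|_{H^{n+2+j}_l},\label{L-upper}\\
\|L_s(g,h)-L_0(g,h)\|_{H^n_l}&\lesssim s\,\|g\|_{H^{n+1}_2}\|h\|_{H^{n+3}_l}.\label{L-cons}
\end{align}
\end{prop}

\begin{proof}
By the Leibniz rule we may take $n=0$. From \eqref{averages} we read off
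\begin{align*}
\|\Delta_{s,\omega}h\|_{H^j_l}&\lesssim\|h\|_{H^{j+2}_l},&\|\Delta_{s,\omega}h-\pa_\omega^2h\|_{L^2_l}&\lesssim s\|h\|_{H^3_l},\\
\|\cM_sg\|_{L^2}&\le\|g\|_{L^2},&\|\cM_sg-g\|_{L^2}&\le s\|g\|_{H^1}.
\end{align*}
Insert these in \eqref{fd}, using \eqref{plane} for the first term and \eqref{sob} for the second.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{prop-energy}
Let $\bar n:=\max(n,3)$, $0\le g\in H^{\bar n}_l$ and $h\in H^{n+3}_l$. Then
\begin{equation}\label{energy}
\lr{L_s(g,h),h}_{H^n_l}\lesssim\|g\|_{H^{\bar n}_2}\|h\|_{H^n_l}^2.
\end{equation}
If $s>0$ and $n\ge2$, this holds for all $h\in H^n_l$.
\end{prop}

\begin{proof}
By \eqref{L-upper}, or by \eqref{L-crude} for the last assertion, it suffices to take $g,h\in C_c^\infty$ with $g\ge0$. We normalize $\|g\|_{H^{\bar n}_2}=1$.

The last term of \eqref{fd} satisfies $\|h\,\cM_sg\|_{H^n_l}\lesssim\|h\|_{H^n_l}$ by \eqref{sob}. For the first term, fix $\omega$ and write $\Delta=\Delta_{s,\omega}$. By the Leibniz rule it is enough to show, for $\beta\le\alpha$ and $|\alpha|\le n$, that
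\[
J:=\int m\,(\Delta\pa^{\alpha-\beta}h)\,\pa^\alpha h\dd v\lesssim\|h\|_{H^n_l}^2,\qquad m:=W_{2l}\,P_\omega\pa^\beta g.
\]
The first bound in \eqref{plane} gives
\begin{equation}\label{m-bound}
|\na^jm|\lesssim W_{2l}\qquad\text{if }|\beta|+j\le2.
\end{equation}

\underline{\it Case 1: $\beta=0$.} Put $u=\pa^\alpha h$. We have $m\ge0$ and $2u\Delta u\le\Delta(u^2)$, and $\Delta$ is symmetric. Hence, by \eqref{averages} and \eqref{m-bound},
\[
J\le\frac12\int m\,\Delta(u^2)\dd v=\frac12\int u^2\,\Delta m\dd v\lesssim\|u\|_{L^2_l}^2.
\]

\underline{\it Case 2: $|\beta|=1$.} Put $u=\pa^{\alpha-\beta}h$, so that $\pa^\alpha h=\pa_iu$ for some $i$. Let $Du:=\int_0^1\tau_{\kappa s\omega}\pa_\omega u\dd\kappa$, which is $(\tau_{s\omega}u-u)/s$ when $s>0$. Then
\[
\Delta=-D^*D,\qquad D(m\,\pa_iu)=m\,\pa_iDu+(Dm)\,\tau_{s\omega}\pa_iu.
\]
Therefore
\[
J=-\int D(m\,\pa_iu)\,Du\dd v=\frac12\int(\pa_im)(Du)^2\dd v-\int(Dm)(\tau_{s\omega}\pa_iu)\,Du\dd v.
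\]
By \eqref{m-bound}, $|\pa_im|+|Dm|\lesssim W_{2l}$. Thus $|J|\lesssim\|u\|_{H^1_l}^2\le\|h\|_{H^n_l}^2$.

\underline{\it Case 3: $|\beta|\ge2$.} Apply \eqref{plane} with $i=\bar n-|\beta|$ and $j=|\beta|-2$, noting that $i+j=\bar n-2\ge1$. This gives
\[
|J|\lesssim\|\pa^\beta g\|_{H^i_2}\,\|\Delta\pa^{\alpha-\beta}h\|_{H^j_l}\,\|\pa^\alpha h\|_{L^2_l}\lesssim\|h\|_{H^n_l}^2.\qedhere
\]
\end{proof}

\section{Well-posedness and propagation of regularity}

We treat bosons and fermions together. The following lemma will give both uniqueness and the constraint $f\in K$.

\begin{lem}\label{lem-L1}
If $f$ and $g$ have norm at most $M$ in $L^1\cap L^\infty$, then
\[
\|\QU(f)-\QU(g)\|_{L^1}\le C(\eps,\phi,M)\|f-g\|_{L^1}.
\]
\end{lem}

\begin{proof}
Put $d=|f-g|$ and $w=|f|+|g|$. Every monomial of $\Phi$ has a factor at $v$ or $v'$, and a factor at $v_*$ or $v_*'$. Telescoping, and bounding a possible third factor by $M$, we get
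\[
|\Phi(f)-\Phi(g)|\le C(M)\big((d+d')(w_*+w_*')+(w+w')(d_*+d_*')\big).
\]
The left-hand side is symmetric in $p$ and $q$. Apply \eqref{dom} to it, insert this bound, and integrate in $v$. In the terms containing $d'$ or $w'$, translate $v$ by $-p$. Then \eqref{arch} bounds the result by
\[
C(M)\,\eps^{-2}I_1\iint\frac{d(v)\,w(z)}{|v-z|}\dd v\dd z\le C(\eps,\phi,M)\|d\|_{L^1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}(1)]
Uniqueness follows from Lemma \ref{lem-L1} and Gr\"onwall's inequality.

\underline{\it Step 1: Existence for fixed $\eps$.}
We have $\int(1+(\eps r)^{-2})\dd\mu<\infty$. So by \eqref{decomp} and Proposition \ref{prop-bounded}, $\QU$ is the sum of a bounded quadratic and a bounded cubic map on $H^n_l$. The Picard-Lindel\"of theorem gives a maximal solution $f\in C^1([0,T_\eps);H^n_l)$ of $\pa_tf=\QU(f)$, $f(0)=f_0$. Its norm blows up at $T_\eps$ if $T_\eps<\infty$.

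\underline{\it Step 2: The solution is $K$-valued.}
Let $\tilde f(t,v)$ be the point of $K$ nearest to $f(t,v)$, so that $|\tilde f|\le|f|$. Where $f<\tilde f$ we have $\tilde f=0$, hence $\QU(\tilde f)\ge0$. Where $f>\tilde f$, which happens only for fermions, we have $\tilde f=\eps^{-3}$, hence $\QU(\tilde f)\le0$. Thus, for almost every $t$,
\[
\pa_t\operatorname{dist}(f,K)=\operatorname{sgn}(f-\tilde f)\,\QU(f)\le|\QU(f)-\QU(\tilde f)|.
\]
Integrate in $t$ and $v$. Since $\eps$ is admissible, Lemma \ref{lem-L1} gives
\[
\|(f-\tilde f)(t)\|_{L^1}\le C\int_0^t\|f-\tilde f\|_{L^1}\dd t'
\]
on each compact subinterval of $[0,T_\eps)$. Hence $f=\tilde f$.

\underline{\it Step 3: Uniform bound.}
Now that $f\ge0$, we can use \eqref{energy} in \eqref{decomp} for $\eps r\le1$. We use Proposition \ref{prop-bounded} for $\eps r>1$ and for $X$ and $Y$. Uniformly in $\eps$, this yields
\[
\frac{\mathrm d}{\mathrm dt}\|f\|_{H^n_l}^2\lesssim\|f\|_{H^n_l}^3+\|f\|_{H^n_l}^4.
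\]
As long as $\|f\|_{H^n_l}\le2\|f_0\|_{H^n_l}$, the right-hand side is $\lesssim(1+\|f_0\|_{H^n_l})^2\|f\|_{H^n_l}^2$. If $c$ is small, the norm therefore cannot exceed $2\|f_0\|_{H^n_l}$ up to time $T^*$. In particular $T_\eps>T^*$.
\end{proof}

\section{Asymptotic formula}

We regard $f^\eps$ as an approximate solution of the Landau equation. Throughout this section $N\in\N$ and $l\ge2$.

\begin{lem}[Consistency]\label{lem-cons}
For $f\in H^{N+3}_l$ and $0<\eps\le1$,
\[
\|\QU(f)-Q_L(f,f)\|_{H^N_l}\lesssim\eps^\vartheta\big(\|f\|_{H^{N+3}_l}^2+\|f\|_{H^{N+3}_l}^3\big).
\]
\end{lem}

\begin{proof}
Since $\mu$ has mass $I_3$, \eqref{decomp} and Proposition \ref{prop-fd} give
\[
\QU(f)-Q_L(f,f)=\int_0^\infty(L_{\eps r}-L_0)(f,f)\dd\mu(r)+X(f,f)+Y(f,f,f).
\]
By \eqref{L-cons} for $s\le1$, and by \eqref{L-crude} and the bound \eqref{L-upper} on $L_0$ for $s>1$,
\[
\|(L_s-L_0)(f,f)\|_{H^N_l}\lesssim\min(s,1)\|f\|_{H^{N+3}_l}^2\le s^\vartheta\|f\|_{H^{N+3}_l}^2.
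\]
Moreover $\int(\eps r)^\vartheta\dd\mu=\eps^\vartheta I_{3+\vartheta}$. For $X$ and $Y$ use \eqref{X-small} and \eqref{Y-bound} with $n=N+2$.
\end{proof}

\begin{lem}[Stability]\label{lem-stab}
Let $f_1,f_2\ge0$ be bounded by $M$ in $H^{N+3}_l$ on $[0,T]$. Suppose that
\[
f_j(t)=f_0+\int_0^t\big(Q_L(f_j,f_j)+e_j\big)\dd t',\qquad e_j\in L^\infty([0,T];H^N_l).
\]
Then, with $C=C(N,l,\phi)$,
\[
\sup_{t\le T}\|f_1-f_2\|_{H^N_l}\le T\exp(CMT)\,\|e_1-e_2\|_{L^\infty([0,T];H^N_l)}.
\]
\end{lem}

\begin{proof}
By \eqref{L-upper}, $h=f_1-f_2$ is Lipschitz in time with values in $H^N_l$. It satisfies $h(0)=0$ and
\[
\pa_th=Q_L(f_1,h)+Q_L(h,f_2)+e_1-e_2.
\]
Apply \eqref{energy} with $s=0$ to the first term, and \eqref{L-upper} with $(i,j)=(0,1)$ to the second. For almost every $t$ we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|h\|_{H^N_l}^2\le CM\|h\|_{H^N_l}^2+\|e_1-e_2\|_{H^N_l}\|h\|_{H^N_l},
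\]
and Gr\"onwall's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}(2)]
All small $\eps$ are admissible. By part (1) and Lemma \ref{lem-cons} with $N=0$,
\begin{equation}\label{approx}
f^\eps(t)=f_0+\int_0^t\big(Q_L(f^\eps,f^\eps)+e^\eps\big)\dd t',\qquad e^\eps:=\QU(f^\eps)-Q_L(f^\eps,f^\eps),
\end{equation}
with $e^\eps=O(\eps^\vartheta)$ in $L^\infty([0,T^*];L^2_l)$. By Lemma \ref{lem-stab}, the family $(f^\eps)$ is Cauchy in $C([0,T^*];L^2_l)$ as $\eps\to0$. It is bounded in $H^3_l$, so by interpolation it converges in $C([0,T^*];H^2_l)$ to some $f_L\ge0$. The $H^n_l$ bound passes to $f_L$ by weak lower semicontinuity. Estimate \eqref{L-upper} with $(i,j)=(1,0)$ lets us pass to the limit in \eqref{approx}, so $f_L$ solves \eqref{landau}. Uniqueness is Lemma \ref{lem-stab} with $N=0$, $l=2$ and $e_1=e_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
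Let $f^\eps$ and $f_L$ be bounded by $M$ in $H^{N+3}_l$ on $[0,T]$. Apply Lemma \ref{lem-stab} with $(f_1,e_1)=(f^\eps,e^\eps)$ and $(f_2,e_2)=(f_L,0)$, and estimate $e^\eps$ by Lemma \ref{lem-cons}. This gives
\[
\sup_{t\le T}\|f^\eps-f_L\|_{H^N_l}\lesssim\eps^\vartheta\,T\exp(CMT)\,(M^2+M^3).
\]
By Theorem \ref{thm-exist} we may take $T=T^*$ and $M=2\|f_0\|_{H^{N+3}_l}$, which proves \eqref{expansion}.
\end{proof}

\begin{rmk}
The order $\eps$, described as sharp in \cite[Remark 1.5]{HLPZ}, improves for smoother data. If $I_1+I_5<\infty$ and $f_0\in H^{N+4}_l$, then $f^\eps-f_L=O(\eps^2)$ in $H^N_l$ on the interval given by Theorem \ref{thm-exist} with $n=N+4$. By Lemma \ref{lem-stab}, it suffices to check that the three terms in the proof of Lemma \ref{lem-cons} are $O(\eps^2)$ for $f$ bounded in $H^{N+4}_l$.
\begin{enumerate}
\item The averages \eqref{averages} are even, so their first order Taylor terms vanish. Hence $(L_s-L_0)(f,f)=O(s^2)$, and $\int(\eps r)^2\dd\mu=\eps^2I_5$.
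\item The measure $\nu$ is even in $p$. Since $F_{0,q}=0$, the sum $F_{p,q}+F_{-p,q}$ is a second difference of $\kappa\mapsto F_{\kappa p,q}$, and so is $O(|p|^2)$ in $H^{N+2}_l$. The proof of \eqref{moments} is valid for $\vartheta=2$.
\item With $w=f\,\tau_pf$ and $d=\tau_pf-f$, the integrand of $Y(f,f,f)$ is symmetric in $p,q$ and equals $d(v)w(v+q)-w(v)d(v+q)$. For $|p|=s\le1$ we have $\|d\|_{H^{N+2}_l}=O(s)$. So the factor $\eps^3I_3+\eps I_1$ in the proof of \eqref{Y-bound} becomes $\eps^3I_3+\eps^2I_2$.
\end{enumerate}
\end{rmk}

\end{document}
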